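\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bohr Sets in Sumsets: Sharp Rank Bounds for Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact or discrete abelian group partitioned into $r$ measurable cells, and let $\phi,\psi$ be continuous endomorphisms whose images have index at most $m$. We show that for some cell $A$, the sumset $\phi(A)-\phi(A)+\psi(A)$ contains a Bohr set of rank $O(r^2\log^7 2r+r\log m)$ whose radius depends only on $r$. The maps need not commute, and the rank is optimal up to the factor $\log^7 2r$. The earlier bounds of Le and L\^e, for commuting maps, came from the Hales--Jewett theorem. When one cell must serve $k\ge2$ pairs $(\phi,\psi)$ at once, we determine the optimal rank up to an absolute constant. It is $\lambda_k^r\log 2m$, where $\lambda_k$ increases from the golden ratio at $k=2$ to $2$ at $k=\infty$.
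\end{abstract}

\maketitle

\section{Introduction and statements of results}

Given a finite set $\Lambda$ of continuous characters of an abelian topological group $G$ and a number $\eta>0$, the \emph{Bohr set} of \emph{rank} $|\Lambda|$ and \emph{radius} $\eta$ is
\[
B(\Lambda;\eta)=\{x\in G:|\gamma(x)-1|<\eta\text{ for all }\gamma\in\Lambda\}.
\]
Bogolyubov \cite{bogo} found a Bohr set in $A+A-A-A$ for every $A\subset\Z$ of positive density. Bergelson and Ruzsa \cite{br} found one in $s_1A+s_2A+s_3A$ whenever the nonzero integers $s_j$ sum to zero. If only two of the coefficients cancel, density is no longer enough, and the natural hypothesis is that $A$ is a suitable cell of a finite partition. The basic result of this kind is due to Le and L\^e.

\begin{theorem}[{Le--L\^e \cite[Theorem 1.5]{ll}}]\label{th:ll}
Let $\phi,\psi$ be commuting continuous endomorphisms of a compact abelian group $G$, with images of finite index. Every partition of $G$ into $r$ measurable sets has a cell $A$ for which $\phi(A)-\phi(A)+\psi(A)$ contains a Bohr set, with rank and radius controlled by $r$ and the two indexes.
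\end{theorem}

Griesmer, Le and L\^e \cite{gll} transferred this theorem to discrete groups. The bounds in both papers come from the Hales--Jewett theorem. Le and L\^e asked for good bounds, even for special groups such as $\F_p^n$, and asked whether commutativity is needed \cite[Question 6.2]{ll}. In discrete groups, Bienvenu, Griesmer, Le and L\^e \cite{bgll} removed commutativity in a qualitative form of the theorem, in which $A$ is a central set. Our subject is the size of the Bohr set.

\subsection{Results for one pair of endomorphisms}
Throughout, $C$ and $c$ denote positive absolute constants. Endomorphisms are continuous, and partitions of compact groups are measurable.

\begin{theorem}\label{th:one}
Let $G$ be a compact or discrete abelian group, and let $\phi,\psi$ be endomorphisms of $G$ with images of finite index. For any partition $G=\bigcup_{i=1}^rA_i$ there is an $i$ such that
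\[
\phi(A_i)-\phi(A_i)+\psi(A_i)
\]
contains a Bohr set of radius $\exp(-Cr\log^22r)$ and rank at most
\[
Cr^2\log^7 2r+r\log_2[G:\phi(G)]+\log_2[G:\psi(G)].
\]
\end{theorem}

Thus Theorem \ref{th:ll} holds without commutativity, with a rank that is polynomial in $r$ and logarithmic in the indexes, and with a radius that does not involve the indexes.

\subsection{Results for families of endomorphisms}
The cell in Theorem \ref{th:one} depends on $(\phi,\psi)$. It can be chosen to work for many pairs at once, at a price that we determine. For $2\le k\le\infty$ let $\lambda_k>1$ be the solution of
\[
\sum_{j=1}^k\lambda_k^{-j}=1 .
\]
In particular $\lambda_2=(1+\sqrt5)/2$ and $\lambda_\infty=2$.

\begin{theorem}\label{th:many}
Let $G$ be a compact or discrete abelian group and let $2\le k\le\infty$. Let $\cF$ be a family of at most $k$ pairs $(\phi,\psi)$ of endomorphisms, of any cardinality if $k=\infty$, each with $[G:\phi(G)]\le m$ and $[G:\psi(G)]<\infty$. For any partition $G=\bigcup_{i=1}^rA_i$ there is an $i$ such that, for every $(\phi,\psi)\in\cF$, the set $\phi(A_i)-\phi(A_i)+\psi(A_i)$ contains a Bohr set of radius $\exp(-Cr^2\log2r)$ and rank at most
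\[
C\lambda_k^r\log 2m+\log_2[G:\psi(G)].
\]
\end{theorem}

When both indexes are at most $m$, the last term in each of these rank bounds is absorbed by the others. In that setting, the next result shows that the rank in Theorem \ref{th:many} is optimal up to an absolute constant, and that the rank in Theorem \ref{th:one} is optimal up to the factor $\log^72r$.

\begin{theorem}\label{th:lower}
Let $r\ge4$, $m\ge1$ and $1\le k\le\infty$. There are a group $G=\F_2^D$ with
\[
D\ge c(r^2+r\log m)\quad\text{if }k=1,\qquad D\ge c\lambda_k^r\log2m\quad\text{if }k\ge2,
\]
a family of at most $k$ endomorphisms $\phi$ with $[G:\phi(G)]\le m$, and a partition of $G$ into at most $r$ cells, with the following property. One cell is $\{0\}$, and every other cell $A$ satisfies $0\notin\phi(A)-\phi(A)+A$ for some $\phi$ in the family.
\end{theorem}

Indeed, only the cell $\{0\}$ can work for all the pairs $(\phi,\mathrm{Id})$. Its sumset is $\{0\}$, which contains no Bohr set of rank less than $D$, whatever the radius.

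\begin{remark}\leavevmode
\begin{itemize}
\item Since $\psi$ is the identity in these examples, rank of order $r^2+r\log m$ is needed already under the hypotheses of Theorem \ref{th:ll}.
\item We do not claim that the radii are optimal, nor that the term $\log_2[G:\psi(G)]$ is optimal when this index is much larger than $m$. The extreme case $\psi=0$ is the setting of the question of Katznelson and Ruzsa discussed in \cite{ll}, which we do not address.
\end{itemize}
\end{remark}

\subsection{Partition results in $\Z$}
For dilations the exponent $2$ drops to $1$, and the rank can be made independent of the coefficients. Both parts of \cite[Theorem 1.4]{ll} then take the following form.

\begin{theorem}\label{th:Z}
Let $s_1,s_2$ be nonzero integers and $M=\max(|s_1|,|s_2|)$.
\begin{enumerate}
\item[(a)] Every partition of $\Z$ into $r$ sets has a cell $A$ such that $s_1A-s_1A+s_2A$ contains a Bohr set of rank at most $Cr\log^72r$ and radius $M^{-r-1}\exp(-Cr\log^22r)$.
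\item[(b)] Every partition of $\Z$ into $r$ sets has a cell $A$ such that, for every $s\ne0$, the set $A-A+sA$ contains a Bohr set of rank at most $C2^r+\log_2|s|$ and radius $\exp(-Cr^2\log2r)$.
\item[(c)] The rank in \textup{(a)} cannot be made smaller than $\lfloor (r-1)/30M\rfloor$, whatever the radius.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.4(b)]{ll} the rank and radius depend on the partition. Part (b) shows that they need not. There is no such uniformity for all pairs $(s_1,s_2)$ at once. For the partition into $n\Z$ and its complement, the pair $(n,1)$ forces the cell $n\Z$, and its sumset for the pair $(1,1)$ has density $1/n$.

\subsection{Methods and related work}
The closest quantitative work concerns monochromatic solutions of $ax-ay=bz$. Improving on Cwalina and Schoen \cite{cs}, Sanders \cite{sanders-rado} showed that every $r$-coloring of an initial interval of length $\exp(O_{a,b}(r^2\log^{O(1)}2r))$ contains one. His proof combines a dichotomy of Chapman and Prendiville \cite{cp} with the method of Kelley and Meka \cite{km,bs1}. It passes through Bohr sets of rank $O(r\log^92r)$, and Theorem \ref{th:Z}(a) is a close relative of it. In \cite{sanders-mod} he obtained a bound $\exp((2r)^{O(1)})$ modulo primes, uniformly in the coefficients. The growth of the rank under repeated use of automorphisms was studied by Pilatte \cite{pilatte} in connection with Roth's theorem.

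Like Sanders, we run an increment argument with one potential for each cell. The increment itself (Proposition \ref{prop:increment}) follows Kelley and Meka, with the shorter bootstrapping of Bloom and Sisask \cite{bs2}. Three features of our argument lead to the theorems above.

First, we use projections of Bohr sets from auxiliary groups, namely the groups of solutions of systems of equations $\phi(x')=\psi(x)$ indexed by a tree. This replaces commutativity, and Lemma \ref{lem:image} turns such a projection into a genuine Bohr set at little cost. Second, the potential is a Fourier energy in the variable to which $\psi$ is applied. As a result the tree grows only once for each cell, and not at each increment. Third, cells are brought in by batches, so that while $j$ cells are in use all costs depend on $j$ and not on $r$. This is why no logarithm of $r$ appears in the rank in Theorem \ref{th:many}.

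\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} contains the tools we need, and Section \ref{sec:energy} the two steps of the iteration. We prove Theorems \ref{th:one} and \ref{th:many} for compact groups in Section \ref{sec:partition}. Discrete groups and $\Z$ are treated in Section \ref{sec:discrete}, and lower bounds in Section \ref{sec:lower}. Section \ref{sec:open} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In Sections \ref{sec:prelim}--\ref{sec:partition}, $G$ is a compact Hausdorff abelian group with Haar probability measure $\mu$, and sets are Borel. If $\mu(X)>0$, then $\mu_X$ is the normalized restriction of $\mu$ to $X$. We put $\widehat\nu(\gamma)=\int\overline\gamma\,d\nu$ for a measure $\nu$, and $\widehat f=\widehat{f\mu}$ for a function $f$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$, so that $4\|x\|\le|e(x)-1|\le2\pi\|x\|$. Constants implied by $O$ and $\ll$ are absolute. For a finite set $\Lambda$ of characters and a set $B\subset G$, put
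\[
|x|_\Lambda=\max_{\gamma\in\Lambda}|\gamma(x)-1|,\qquad
B^\perp=\{\gamma\in\widehat G:|\gamma(x)-1|\le\tfrac1{10}\text{ for all }x\in B\},
\]
with $|x|_\varnothing=0$.

\subsection{Gauges}
Let $\Omega$ be a compact abelian group and $\pi:\Omega\to G$ a continuous homomorphism with image of finite index. Let $\Lambda$ be a set of at most $d$ characters of $\Omega$, and let $b\ge1$. We call
\[
N(x)=b\min\{|\omega|_\Lambda:\pi(\omega)=x\}
\]
a \emph{gauge of rank at most $d$}, with the convention that $N=\infty$ outside $\pi(\Omega)$. The factor $b$ equals $1$ except in the proof of Theorem \ref{th:Z}(a). A gauge is even and subadditive. Its balls $B_t=\{N\le t\}$ are compact and symmetric, and $B_s+B_t\subset B_{s+t}$.

The arc $\{z\in S^1:|z-1|\le2t\}$ is a union of seven arcs of length at most $t$. Hence $B_{2t}$ is covered by $7^d$ translates of $B_t$. Since $B_{2b}=\pi(\Omega)$ has positive measure, we get
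\begin{equation}\label{eq:doubling}
0<\mu(B_{2t})\le7^d\mu(B_t)\qquad(t>0).
\end{equation}
From now on $d\ge2$ is an integer and $\kappa=1/(60d^2)$. The next lemma is a version of Bourgain's regularization \cite{bourgain}.

\begin{lemma}\label{lem:regular}
Let $N$ be a gauge of rank at most $d$ and let $t>0$. There is a ball $U=B_s$, with $t/2\le s\le t$, satisfying the following.
\begin{enumerate}
\item $\mu(U+B_{\kappa t})\le2\mu(U)$.
\item There is a function $\beta\ge1_U/(3\mu(U))$ with $\int\beta\,d\mu=1$ such that
\[
|\beta(x+y)-\beta(x)|\le2\epsilon\beta(x)\qquad(x\in G,\ 0<\epsilon\le1,\ y\in B_{\epsilon\kappa t}).
\]
\end{enumerate}
\end{lemma}

We call such a $U$ a \emph{regular ball at scale $t$}, and $\beta$ its \emph{kernel}.

\begin{proof}
Divide $[t/2,t]$ into $3d$ equal intervals. By \eqref{eq:doubling} and $7^d<2^{3d}$, one of them, say $[s,s']$, has $\mu(B_{s'})\le2\mu(B_s)$. As $s'-s=t/6d\ge\kappa t$, this gives (1).

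Let $w=\exp(-\max(N-s,0)/\kappa t)$. Splitting its support into $B_{s'}$, $B_{2t}\setminus B_{s'}$ and the sets $B_{2^{l+1}t}\setminus B_{2^lt}$ with $l\ge1$, we find
\[
\frac1{\mu(U)}\int w\,d\mu\le2+7^{2d}e^{-10d}+\sum_{l\ge1}7^{(l+2)d}e^{-60ld^2}\le3 .
\]
For $y\in B_{\epsilon\kappa t}$, subadditivity gives $e^{-\epsilon}w(x)\le w(x+y)\le e^\epsilon w(x)$. So $\beta=w/\int w\,d\mu$ satisfies (2).
\end{proof}

\subsection{Homomorphic images of Bohr sets}
The following sharpens \cite[Lemma 2.10]{ll}, whose proof goes through Bogolyubov's theorem and loses exponentially in the rank.

\begin{lemma}\label{lem:image}
Let $\pi:\Omega\to G$ be a continuous homomorphism of compact abelian groups whose image has finite index $I$. Let $\Lambda$ be a set of at most $d$ characters of $\Omega$, and let $0<t\le1$. Then $\pi(\{\omega:|\omega|_\Lambda\le t\})$ contains a Bohr set of rank at most $d+\log_2I$ and radius $\eta=t/2d^2$.
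\end{lemma}

\begin{proof}
Combine the characters in $\Lambda$ into a homomorphism $\vartheta:\Omega\to\T^d=\R^d/\Z^d$. Let $\cL\subset\Z^d$ be the annihilator of the closed subgroup $\vartheta(\ker\pi)$. Let $W$ be its real span, $n=\dim W$, and let $\cL^*\subset W$ be the dual lattice. By duality, the preimage of $\vartheta(\ker\pi)$ in $\R^d$ consists of the vectors whose orthogonal projection to $W$ lies in $\cL^*$.

The projections of the standard basis vectors lie in $\cL^*$ and span $W$. So $\cL^*$ contains $n$ independent vectors of length at most $1$. By the Hermite normal form, $\cL^*$ has a basis $b_1,\dots,b_n$ whose members are combinations of these vectors with coefficients in $[0,1]$. In particular $|b_j|\le d$. Let $v_1,\dots,v_n\in\cL$ be the dual basis. The character $e(v_j\cdot\vartheta)$ is trivial on $\ker\pi$, so it equals $\chi_j\circ\pi$ for some $\chi_j\in\widehat G$.

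Suppose that $x=\pi(\omega)$ and $|\chi_j(x)-1|<\eta$ for all $j$. Lift $\vartheta(\omega)$ to $u\in\R^d$. The projection of $u$ to $W$ is $\sum_j(v_j\cdot u)b_j$, and $\|v_j\cdot u\|\le\eta/4$. This projection is therefore within $d^2\eta/4$ of $\cL^*$. Hence some $\omega_0\in\ker\pi$ has $|\omega-\omega_0|_\Lambda\le2d^2\eta=t$, and $x=\pi(\omega-\omega_0)$ lies in the required set.

It remains to force $x\in\pi(\Omega)$. Write $G/\pi(\Omega)$ as a product of cyclic groups. For a factor $\Z/q\Z$ use the characters $y\mapsto e(2^jy/q)$ with $0\le j<\lfloor\log_2q\rfloor$. If they are all within $\eta$ of $1$, then $\|2^jy/q\|<1/4$ for each such $j$. By induction $\|2^jy/q\|=2^j\|y/q\|$, so $\|y/q\|<1/q$ and $y=0$. In total this takes at most $\log_2I$ further characters.
\end{proof}

\subsection{Almost periods and large Fourier coefficients}
We need the lemma of Croot and Sisask \cite{crs}, and Sanders's local form \cite{sanders-chang} of Chang's lemma. We include the proofs, since our setting is slightly different.

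\begin{lemma}\label{lem:cs}
Let $S,Y,T,Z\subset G$ have positive measure, with $Y+T\subset Z$ and $\mu(Z)\le K\mu(Y)$, where $K\ge2$. Let $q\ge2$, $0<\epsilon<1$ and $g=1_S*\mu_Y$. There is $X\subset T$ with $\mu(X)\ge K^{-Cq/\epsilon^2}\mu(T)$ such that
\[
\|g(\cdot+u)-g\|_q\le\epsilon\mu(S)^{1/q}\qquad\text{for all }u\in X-X.
\]
\end{lemma}

\begin{proof}
For $\mathbf y\in G^n$ put $g_{\mathbf y}(x)=\frac1n\sum_j1_S(x-y_j)$. If the $y_j$ are independent with law $\mu_Y$, the Marcinkiewicz--Zygmund inequality gives $\mathbb E|g_{\mathbf y}(x)-g(x)|^q\le(Cq/n)^{q/2}g(x)$. Integrate in $x$ and apply Markov's inequality. For some $n=O(q/\epsilon^2)$, the set $\mathcal Y$ of $\mathbf y\in Y^n$ with $\|g_{\mathbf y}-g\|_q\le\frac\epsilon2\mu(S)^{1/q}$ then has measure at least $\mu(Y)^n/2$.

For each $u\in T$ we have $\mathcal Y+(u,\dots,u)\subset Z^n$. By averaging there is $\mathbf z\in Z^n$ such that $X=\{u\in T:\mathbf z-(u,\dots,u)\in\mathcal Y\}$ has measure at least $\frac12K^{-n}\mu(T)$. For $u\in X$ we have $\|g_{\mathbf z}-g(\cdot-u)\|_q\le\frac\epsilon2\mu(S)^{1/q}$, and the triangle inequality finishes the proof.
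\end{proof}

\begin{lemma}\label{lem:chang}
Let $U$ be a regular ball at scale $t$, and let $X\subset U$ have $\mu(X)\ge\xi\mu(U)>0$. Put $h=\lfloor16\log(6/\xi)\rfloor+1$ and $\epsilon=1/40h^2$. There is a set $\Delta$ of fewer than $h$ characters such that
\[
\{\gamma:|\widehat{\mu_X}(\gamma)|\ge\tfrac12\}\subset\{y\in B_{\epsilon\kappa t}:|y|_\Delta\le\epsilon\}^\perp .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set on the left and $\beta$ the kernel of $U$. Call a sequence $\gamma_1,\dots,\gamma_j\in\Gamma$ \emph{good} if the nonnegative functions $R_z=\prod_{l\le j}(1+\Re z_l\gamma_l)$ satisfy $\int R_z\beta\,d\mu\le1+j/h$ whenever all $|z_l|\le1$. The empty sequence is good.

No sequence of length $h$ is good. Otherwise, choose $z_l$ of modulus $1/4$ with $z_l\int\gamma_l\,d\mu_X\ge1/8$. Since $\log(1+v)\ge v-1/16$ for $|v|\le1/4$, Jensen's inequality gives
\[
e^{h/16}\le\int R_z\,d\mu_X\le\frac3\xi\int R_z\beta\,d\mu\le\frac6\xi,
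\]
contrary to the choice of $h$. So there is a good sequence of length $j<h$ that cannot be extended by one term. Let $\Delta$ be its set of terms.

Let $\gamma\in\Gamma$. As $\gamma$ cannot be appended, there is $z$ such that $f=R_z\beta$ has $|\int\gamma f\,d\mu|>1/h$. Let $y\in B_{\epsilon\kappa t}$ with $|y|_\Delta\le\epsilon$. Then $R_z(\cdot+y)=R_{z'}$, where $z'_l=z_l\gamma_l(y)$. Changing one coordinate at a time and using goodness gives $\int|R_{z'}-R_z|\beta\,d\mu\le2j\epsilon$. Also $\int R_{z'}|\beta(\cdot+y)-\beta|\,d\mu\le4\epsilon$. Therefore
\[
\frac{|\gamma(y)-1|}h\le\|f(\cdot+y)-f\|_1\le(2j+4)\epsilon\le4h\epsilon,
\]
that is, $|\gamma(y)-1|\le1/10$.
\end{proof}

\subsection{Counting subsequences}
For $1\le k\le\infty$ define
\[
\sigma_k(n)=1+\sum_{j=1}^{\min(k,n)}\sigma_k(n-j)\qquad(n\ge0).
\]
The extremal property below is known; see \cite{fhs}.

\begin{lemma}\label{lem:words}
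A word of length $n$ in at most $k$ letters has at most $\sigma_k(n)$ distinct subsequences, counting the empty one. Equality holds if any $\min(k,n)$ consecutive letters are distinct. Moreover $\sigma_1(n)=n+1$, and $\lambda_k^n\le\sigma_k(n)\le3\lambda_k^n$ for $k\ge2$.
\end{lemma}

\begin{proof}
The subsequences that begin with a given letter correspond to the subsequences of the part of the word after the first occurrence of that letter. First occurrences of different letters have different positions, so the first two claims follow by induction. The formula for $\sigma_1$ is immediate.

Let $k\ge2$. We have $\sigma_k(n)=2^n$ for $n\le k$, and the recursion then gives the lower bound. The numbers $u(0)=1$ and $u(n)=\sigma_k(n)-\sigma_k(n-1)$ satisfy $u(n)=\sum_{j=1}^{\min(k,n)}u(n-j)$ for $n\ge1$. Hence $u(n)\le\lambda_k^n$, and $\sigma_k(n)\le\lambda_k^n/(1-\lambda_2^{-1})\le3\lambda_k^n$.
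\end{proof}

\section{Correlation functions and energy}\label{sec:energy}

For a set $P\subset G$ of positive measure and an endomorphism $\psi$, define the \emph{correlation function}
\[
F_{P,\psi}(x)=\frac{\mu(P\cap(P+\psi(x)))}{\mu(P)}=\sum_{\chi\in\widehat G}\frac{|\widehat{1_P}(\chi)|^2}{\mu(P)}\,\chi(\psi(x)).
\]
Such a function $F$ is continuous, even and nonnegative. Its Fourier coefficients are nonnegative and sum to $1$. The \emph{energy} of $F$ on a set $B\subset G$ is
\[
E(F,B)=\sum_{\gamma\in B^\perp}\widehat F(\gamma).
\]
It lies in $[0,1]$, and it does not decrease when $B$ is replaced by a subset.

In this section $N$ is a gauge of rank at most $d$, $U$ is a regular ball at scale $t$, and $U^+=U+B_{\kappa t}$. The set $A\subset U$ satisfies $\mu(A)\ge\alpha\mu(U)$, where $1/d\le\alpha\le1/4$. We put $\theta=d^{-C_0}$, where $C_0$ is a sufficiently large absolute constant.

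\subsection{Creating energy}

\begin{proposition}\label{prop:create}
Let $\phi$ be an endomorphism with image of finite index, and suppose that $\phi(a)\in Q$ for almost every $a\in A$. There is $P\subset Q$ of positive measure such that
\[
E(F_{P,\psi},B)\ge\alpha/100
\]
for every endomorphism $\psi$ and every set $B$ with $\psi(B)\subset\phi(B_{\theta t})$.
\end{proposition}

\begin{proof}
Replacing $\pi$ by $\phi\circ\pi$ gives a gauge of rank at most $d$ whose balls are the sets $\phi(B_s)$. Let $V$ and $V'$ be regular balls for this gauge at scales $\kappa t$ and $\kappa^2t$, and let $\beta$ be the kernel of $V'$.

Each $v\in V$ equals $\phi(u)$ for some $u\in B_{\kappa t}$, and $A-u\subset U^+$. Hence
\[
\int_{U^+}1_Q(\phi(x)+v)\,d\mu(x)\ge\mu(A)\ge\frac\alpha2\mu(U^+).
\]
Averaging over $v$, we find $y\in G$ such that $P=Q\cap(y+V)$ has $\mu(P)\ge\alpha\mu(V)/2$.

The function $1_P*\mu_{V'}$ has integral $\mu(P)$. It vanishes outside $y+V+V'$, a set of measure at most $2\mu(V)\le4\mu(P)/\alpha$. By the Cauchy--Schwarz inequality,
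\[
\sum_\chi|\widehat{1_P}(\chi)|^2|\widehat\beta(\chi)|^2=\|1_P*\beta\|_2^2\ge\frac19\|1_P*\mu_{V'}\|_2^2\ge\frac\alpha{36}\mu(P).
\]
So the characters with $|\widehat\beta(\chi)|^2\ge\alpha/72$ contribute at least $\alpha/72$ to the sum $\sum_\chi|\widehat{1_P}(\chi)|^2/\mu(P)=1$. For such a $\chi$, for $\epsilon=\alpha/200$ and for $z\in\phi(B_{\epsilon\kappa^3t})$, we have
\[
|\chi(z)-1|\le\frac{\|\beta(\cdot+z)-\beta\|_1}{|\widehat\beta(\chi)|}\le2\epsilon\sqrt{72/\alpha}\le\frac1{10}.
\]
Since $\theta\le\epsilon\kappa^3$, it follows that $\chi\circ\psi\in B^\perp$.
\end{proof}

\subsection{Increasing energy}

\begin{proposition}\label{prop:increment}
Let $F=F_{P,\psi}$ satisfy $E:=E(F,B_{2t})\ge\alpha$. Then at least one of the following holds.
\begin{enumerate}
\item $\int_AF(w-a)\,d\mu(a)>0$ for every $w\in B_t$.
\item There is a set $\Delta$ of $O(\log^6(1/\alpha))$ characters such that
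\[
E\big(F,\{x\in B_{\theta t}:|x|_\Delta\le\theta\}\big)\ge\tfrac32E .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (1) fails at $w\in B_t$. Then $F$ vanishes almost everywhere on $w-A\subset B_{2t}$. Put $L=\log(1/\alpha)$. For $j=1,2,3$ let $U_j$ be a regular ball at scale $\kappa^jt/4$. The measure
\[
\nu=\mu_{U_1}*\mu_{U_2}*\mu_{U_1}*\mu_{U_2}
\]
is symmetric, is supported in $B_{\kappa t}$, and has $\widehat\nu\ge0$.

\smallskip
\noindent\textbf{Step 1: a large moment.}
Write $F=F_0+F_1$, where $F_0=\sum_{\gamma\in B_{2t}^\perp}\widehat F(\gamma)\gamma$. Both parts are real and have nonnegative, summable Fourier coefficients. Since $\Re\gamma=1-|\gamma-1|^2/2$, we have $F_0\ge0.99E$ on $B_{2t}$. Thus $F_1\le-0.99E$ almost everywhere on $w-A$.

Let $p\ge2$ be even. The function $F_1^p*\nu$ has nonnegative Fourier coefficients, so it is largest at $0$. Averaging it over $w-U^+$ gives
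\[
\int F_1^p\,d\nu\ge\frac1{\mu(U^+)}\int_{w-U^+}F_1^p*\nu\,d\mu\ge\frac1{\mu(U^+)}\int_{w-A}F_1^p\,d\mu\ge\frac\alpha2(0.99E)^p.
\]
Positivity of the Fourier coefficients also gives $\int F_1^{p+1}\,d\nu\ge0$. By this and H\"older's inequality,
\[
\int\max(F_1,0)^{p+1}\,d\nu\ge\frac12\int|F_1|^{p+1}\,d\nu\ge\frac{\alpha^2}8(0.99E)^{p+1}.
\]
On the support of $\nu$ we have $F^2\ge4F_0\max(F_1,0)\ge4(0.99E)\max(F_1,0)$. So with $n=2(p+1)$ we get $\int F^n\,d\nu\ge\frac{\alpha^2}8(1.98E)^n$. Choose $p=O(L)$ so that $n\ge100$ and the last quantity is at least $(1.9E)^n$. By the definition of $\nu$, there is a translate $V_1$ of $U_1$ such that, with $V_2=U_2$,
\[
I:=\iint F(x_1-x_2)^n\,d\mu_{V_1}(x_1)\,d\mu_{V_2}(x_2)\ge(1.9E)^n .
\]

\noindent\textbf{Step 2: sifting.}
Let $d\mathbf s$ denote $\mu(P)^{-n}$ times the Haar probability measure on $G^n$. For $\mathbf s\in G^n$ put
\[
Y(\mathbf s)=\{x:s_l+\psi(x)\in P\text{ for }1\le l\le n\},\qquad a_j(\mathbf s)=\mu_{V_j}(Y(\mathbf s)).
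\]
Let $b(\mathbf s)$ be the $\mu_{V_1}\times\mu_{V_2}$-measure of the set of $(x_1,x_2)\in Y(\mathbf s)^2$ with $F(x_1-x_2)\le1.8E$. For all $x_1,x_2$ we have
\[
\int1_{Y(\mathbf s)}(x_1)1_{Y(\mathbf s)}(x_2)\,d\mathbf s=F(x_1-x_2)^n.
\]
Since $F(0)=1$ and $(18/19)^{100}<1/200$, it follows that
\[
\int a_j\,d\mathbf s=1,\qquad\int a_1a_2\,d\mathbf s=I,\qquad\int b\,d\mathbf s\le(1.8E)^n\le\frac I{200}.
\]
Let $\delta=\alpha^n/8\le I/8$. The set where $\min(a_1,a_2)<\delta$ contributes at most $2\delta\le I/4$ to $\int a_1a_2\,d\mathbf s$. The set where $b>a_1a_2/100$ contributes at most $I/2$. Fix $\mathbf s$ outside both sets, and put
\[
Y_j=V_j\cap Y(\mathbf s),\qquad S=\{x\in V_1-V_2:F(x)>1.8E\},\qquad g=1_S*\mu_{Y_2}.
\]
Then
\[
\mu(Y_j)\ge\delta\mu(U_j),\qquad\mu(S)\le2\mu(U_1)\le\frac2\delta\mu(Y_1),\qquad\int g\,d\mu_{Y_1}\ge0.99 .
\]

\noindent\textbf{Step 3: almost periods.}
Let $\ell=\lceil\log_4(4/\alpha)\rceil$. Apply Lemma \ref{lem:cs} with
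\[
Y=Y_2,\quad T=U_3,\quad Z=U_2+U_3,\quad K=2/\delta,\quad q=\log K,\quad\epsilon=1/300\ell .
\]
As $\log K=O(L^2)$ and $\ell=O(L)$, the resulting set $X\subset U_3$ has $\mu(X)\ge\exp(-O(L^6))\mu(U_3)$. If $u$ is a sum of $\ell$ elements of $X-X$, the triangle inequality and H\"older's inequality give
\[
\left|\int\big(g(\cdot+u)-g\big)\,d\mu_{Y_1}\right|\le\ell\epsilon\left(\frac{\mu(S)}{\mu(Y_1)}\right)^{1/q}\le\frac{\exp(1)}{300}<0.01 .
\]
Since $F\ge1.8E\cdot1_S$, every such $u$ satisfies
\[
\iint F(x_1-x_2+u)\,d\mu_{Y_1}(x_1)\,d\mu_{Y_2}(x_2)\ge0.98\cdot1.8E\ge1.75E.
\]
Average over $u$ with respect to $(\mu_X*\mu_{-X})^{*\ell}$ and expand $F$ in its Fourier series. This gives
\[
\sum_\gamma\widehat F(\gamma)|\widehat{\mu_X}(\gamma)|^{2\ell}\ge1.75E.
\]
The characters with $|\widehat{\mu_X}(\gamma)|<1/2$ contribute at most $4^{-\ell}\le E/4$. So the sum of $\widehat F$ over the remaining characters is at least $3E/2$. Now apply Lemma \ref{lem:chang} to $X\subset U_3$. There $h\ll L^6\ll d$, so $\theta\le\kappa^4/160h^2$ if $C_0$ is large enough. This proves (2).
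\end{proof}

\section{Bohr sets and partitions of compact groups}\label{sec:partition}

In this section $A_1,\dots,A_r$ cover $G$ up to a null set. For each $i$ we are given endomorphisms $\phi_i,\psi_i$ with images of finite index, and a set $Q_i$ such that $\phi_i(a)\in Q_i$ for almost every $a\in A_i$. We look for a Bohr set in one of the sets
\begin{equation}\label{eq:Sigma}
\Sigma_i=\left\{y\in G:\int_{A_i}\mu\big(Q_i\cap(Q_i+y-\psi_i(a))\big)\,d\mu(a)>0\right\}.
\end{equation}

\subsection{The iteration}
A \emph{scheme} is a collection of gauges, each taken with its defining data, that contains the zero gauge and is equipped with the following two operations $N\mapsto N^*$. We write $B^*_u$ for the balls of $N^*$.
\begin{itemize}
\item \emph{Adjoining} a finite set $\Delta\subset\widehat G$ produces $N^*\ge\max(N,|\cdot|_\Delta)$.
\item \emph{Closing} under an index $i$ produces $N^*\ge N$ with $\psi_i(B^*_u)\subset\phi_i(B_u)$ for all $u>0$.
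\end{itemize}
Put $R(0)=0$ and $R(j)=C_1j\log^72j$ for $j\ge1$, where $C_1$ is a large absolute constant. A sequence of operations starting from the zero gauge is \emph{admissible} if it has at most $r$ closings and, for each $j\le r$, at most $R(j)$ characters in all are adjoined while the number of closings performed is at most $j$.

\begin{proposition}\label{prop:iteration}
Fix a scheme, and let $d\ge400r^2$ be an integer that bounds the rank of every gauge produced by an admissible sequence. Then there are such a gauge, an index $i$, and a number $t$ with $d^{-Cr\log2r}\le t\le1$, for which $\psi_i(B_t)\subset\Sigma_i$.
\end{proposition}

\begin{proof}
We maintain a gauge $N$, a scale $t\le1$, and a set $J$ of \emph{active} indices, where $|J|$ is the number of closings performed. Each $i\in J$ carries a function $F_i=F_{P_i,\psi_i}$ with $P_i\subset Q_i$, fixed when $i$ becomes active, such that
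\begin{equation}\label{eq:invariant}
E(F_i,B_{2t})\ge\frac1{400|J|^2}.
\end{equation}
Initially $N=0$, $t=1$ and $J=\varnothing$. At each step take a regular ball $U$ at scale $t$.

\smallskip
\noindent\textbf{Case 1: the sets $A_i$ with $i\in J$ cover less than half of $U$.}
The numbers $\mu_U(A_i)$ with $i\notin J$ sum to more than $1/2>\sum_{s\ge1}1/4s^2$. Arranging them in decreasing order, we find $s\ge1$ such that $s$ of them are at least $\alpha=1/4s^2$. For each of these $s$ indices, apply Proposition \ref{prop:create} to $A_i\cap U$, $\phi_i$ and $Q_i$ to obtain $P_i$. Make these indices active, and close under each of them in turn. Balls shrink at each closing, so the final gauge $N^*$ has $\psi_i(B^*_{\theta t})\subset\phi_i(B_{\theta t})$ for all $s$ indices. Replace $(N,t)$ by $(N^*,\theta t/2)$. The new functions have energy at least $1/400s^2$ and the old energies have not decreased, so \eqref{eq:invariant} holds.

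\smallskip
\noindent\textbf{Case 2: they cover at least half of $U$.}
Some $i\in J$ has $\mu_U(A_i)\ge1/(2|J|)$. Apply Proposition \ref{prop:increment} to $A_i\cap U$ and $F_i$, with $\alpha=1/(400|J|^2)$. If (1) holds, then $\psi_i(B_t)\subset\Sigma_i$ because $P_i\subset Q_i$, and we stop. Otherwise adjoin $\Delta$ and replace $t$ by $\theta t/2$. The energy of $F_i$ grows by a factor of at least $3/2$, and no other energy decreases.

\smallskip
While $|J|\le j$, all energies lie between $1/400j^2$ and $1$. So during that time Case 2 occurs $O(j\log2j)$ times, and each occurrence adjoins $O(\log^62j)$ characters. Hence, for $C_1$ large, the sequence is admissible after every step. In particular the rank stays at most $d$, which justifies the next application of the two propositions. Case 1 occurs at most $r$ times. The process therefore stops after $O(r\log2r)$ steps, each of which multiplies $t$ by $\theta/2$.
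\end{proof}

\subsection{Gauges indexed by trees}

\begin{proposition}\label{prop:main}
Suppose that the pairs $(\phi_i,\psi_i)$ take at most $k$ distinct values, and that $[G:\phi_i(G)]\le m$ for all $i$. Then some $\Sigma_i$ contains a Bohr set of radius $d^{-Cr\log2r}$ and rank at most
\[
d+(\sigma_k(r)-1)\log_2m+\log_2[G:\psi_i(G)],
\]
where $d\ll r^2\log^72r$ if $k=1$, and $d\ll\lambda_k^r$ if $k\ge2$.
\end{proposition}

\begin{proof}
Regard the distinct pairs as the letters of an alphabet, and write $(\phi_a,\psi_a)$ for the pair with letter $a$. A \emph{tree} is a finite set $\cT$ of words that contains the empty word $\varnothing$ and is closed under taking prefixes. Consider the compact group
\[
\Omega_\cT=\{(x_w)_{w\in\cT}\in G^\cT:\phi_a(x_{wa})=\psi_a(x_w)\text{ whenever }wa\in\cT\},
\]
with the map $\pi((x_w))=x_\varnothing$. Let $G_\cT=\pi(\Omega_\cT)$. For a letter $a\in\cT$, let $\cT_a=\{w:aw\in\cT\}$, which is again a tree. Then $G_\cT$ is the intersection of the groups $\psi_a^{-1}(\phi_a(G_{\cT_a}))$ over these letters. Applying $\phi_a$ multiplies the index of a subgroup by at most $m$, and taking a preimage does not increase it. So by induction
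\begin{equation}\label{eq:index}
[G:G_\cT]\le m^{|\cT|-1}.
\end{equation}

Regard $(w,\gamma)\in\cT\times\widehat G$ as the character $\gamma(x_w)$ of $\Omega_\cT$. A tree $\cT$ and a finite set $\Lambda\subset\cT\times\widehat G$ then define a gauge of rank at most $|\Lambda|$. The one-word tree with no characters gives the zero gauge. To adjoin $\Delta$, add $\{\varnothing\}\times\Delta$ to $\Lambda$. To close under an index with letter $a$, put
\[
\cT^*=\cT\cup a\cT,\qquad\Lambda^*=\Lambda\cup\{(aw,\gamma):(w,\gamma)\in\Lambda\}.
\]
If $(x_w)_{w\in\cT^*}$ witnesses that $x\in B^*_u$, then $(x_w)_{w\in\cT}$ witnesses that $x\in B_u$, and $(x_{aw})_{w\in\cT}$ witnesses that $x_a\in B_u$. As $\psi_a(x)=\phi_a(x_a)$, these operations define a scheme.

Consider an admissible sequence with closings $a_1,\dots,a_n$, where $n\le r$. The final tree is the set of subsequences of $a_n\cdots a_1$, so $|\cT|\le\sigma_k(r)$. A character $\gamma$ adjoined after exactly $j$ closings gives rise to the pairs $(w,\gamma)$ with $w$ a subsequence of $a_n\cdots a_{j+1}$. There are at most $\sigma_k(r-j)$ of these, and $j\ge1$. By Lemma \ref{lem:words}, $|\Lambda|\le rR(r)$ if $k=1$. If $k\ge2$, then
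\[
|\Lambda|\le\sum_{j=1}^rR(j)\sigma_k(r-j)\le3\lambda_k^r\sum_{j\ge1}R(j)\lambda_2^{-j}\ll\lambda_k^r .
\]
Since also $r^2\ll\lambda_2^r$, Proposition \ref{prop:iteration} applies with a $d$ of the stated size. It shows that some $\Sigma_i$ contains the image of $\{\omega:|\omega|_\Lambda\le t\}$ under $\psi_i\circ\pi$. By \eqref{eq:index}, the image of this homomorphism has index at most $m^{\sigma_k(r)-1}[G:\psi_i(G)]$. Lemma \ref{lem:image} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:one} and \ref{th:many} for compact groups]
Treat Theorem \ref{th:one} as the case $k=1$, with $\cF=\{(\phi,\psi)\}$ and $m=[G:\phi(G)]$. Suppose that the conclusion fails. Then for each $i$ there is a pair $(\phi_i,\psi_i)\in\cF$ such that $\phi_i(A_i)-\phi_i(A_i)+\psi_i(A_i)$ contains no Bohr set with the stated parameters. Replace each $A_i$ by a $\sigma$-compact subset of the same measure, and put $Q_i=\phi_i(A_i)$. Then $\Sigma_i\subset\phi_i(A_i)-\phi_i(A_i)+\psi_i(A_i)$. Since $\sigma_1(r)-1=r$, and $\sigma_k(r)\le3\lambda_k^r$ for $k\ge2$, Proposition \ref{prop:main} gives a contradiction.
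\end{proof}

\section{Bohr sets in sumsets in discrete groups and in $\Z$}\label{sec:discrete}

\subsection{Discrete groups}
Let $G$ be a discrete abelian group, viewed as a dense subgroup of its Bohr compactification $K$, and let $\mu$ be the Haar probability measure of $K$. An endomorphism $\phi$ of $G$ extends continuously to $K$, and if $\phi(G)$ has finite index then $[K:\phi(K)]\le[G:\phi(G)]$. A Bohr set in $K$ meets $G$ in a Bohr set with the same rank and radius. The transference below follows the method of F\o lner, as developed in \cite{bg,gll}.

Fix an extreme point $\cM$ of the set of invariant means on $G$. On $C(K)$ it agrees with $\mu$. So for $A\subset G$ there is a function $f_A:K\to[0,1]$ with $\cM(1_Au)=\int f_Au\,d\mu$ for all $u\in C(K)$. Put $\widetilde A=\{f_A>0\}$.

\begin{lemma}\label{lem:transfer}
Let $A\subset G$, and let $\phi,\psi$ be endomorphisms of $G$ with images of finite index. There is a Borel set $Q\subset K$ such that $\phi(a)\in Q$ for almost every $a\in\widetilde A$, and such that every $y\in G$ with
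\begin{equation}\label{eq:positive}
\int_{\widetilde A}\mu\big(Q\cap(Q+y-\psi(a))\big)\,d\mu(a)>0
\end{equation}
belongs to $\phi(A)-\phi(A)+\psi(A)$.
\end{lemma}

\begin{proof}
Let $H=\phi(G)$. Its closure $\overline H=\phi(K)$ is an open subgroup of $K$ with $\overline H\cap G=H$, and its Haar probability measure is $\mu'=\phi_*\mu$. Every character of $H$ extends to $G$, and hence continuously to $\overline H$. The formula $\cM'(v)=\cM(v\circ\phi)$ defines an invariant mean on $H$. Define $g:\overline H\to[0,1]$ by $\cM'(1_{\phi(A)}u)=\int gu\,d\mu'$ for $u\in C(\overline H)$, and let $Q=\{g>0\}$. Since $1_A\le1_{\phi(A)}\circ\phi$, we have $\phi_*(f_A\mu)\le g\mu'$. This gives the first assertion.

As $\cM$ is extreme, the corresponding measure on the Stone--\v Cech compactification of $G$ is ergodic. That is, the only translation-invariant vectors in $L^2(\cM)$ are the constants. The same holds in $L^2(\cM')$, which embeds in $L^2(\cM)$ by composition with $\phi$. An eigenvector in $L^2(\cM')$ divided by its eigencharacter is invariant, so the eigenvectors are the multiples of the characters of $H$. The atoms of the spectral measure of $1_{\phi(A)}$ therefore have masses $|\widehat g(\chi)|^2$, with Fourier coefficients taken on $\overline H$. Thus for $h\in H$,
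\[
\cM'\big(1_{\phi(A)\cap(\phi(A)+h)}\big)=\rho(h)+\zeta(h),\qquad\rho(h)=\int g(x)g(x-h)\,d\mu'(x),
\]
where $\zeta$ is the Fourier transform of an atomless measure. By Wiener's lemma, every invariant mean on $H$ vanishes on $|\zeta|^2$, and so on $|\zeta|$. Extend $\zeta$ by zero to $G$, and extend $\rho$ by zero from $\overline H$ to $K$. Then $\rho$ is continuous and nonnegative, and $\rho(x)>0$ exactly when $\mu(Q\cap(Q+x))>0$.

Let $y\in G$ satisfy \eqref{eq:positive}. The mean $v\mapsto\cM(v(y-\psi(\cdot)))$ on $G$ is invariant under $\psi(G)$. The sum of its translates by coset representatives of $\psi(G)$ is a $G$-invariant positive functional that dominates it. On functions supported in $H$, this functional is a multiple of an invariant mean on $H$. Hence $\cM(|\zeta(y-\psi(\cdot))|)=0$, and
\[
\cM\big(1_A\cdot(\rho+\zeta)(y-\psi(\cdot))\big)=\int f_A(a)\rho(y-\psi(a))\,d\mu(a)>0 .
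\]
So for some $a\in A$, the element $h=y-\psi(a)$ has $(\rho+\zeta)(h)>0$. This implies $h\in\phi(A)-\phi(A)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:one} and \ref{th:many} for discrete groups]
As in the compact case, suppose that each cell $A_i$ fails for some pair $(\phi_i,\psi_i)\in\cF$. Since $\sum_if_{A_i}=1$ almost everywhere, the sets $\widetilde A_i$ cover $K$ up to a null set. Take $Q_i$ from Lemma \ref{lem:transfer}, and define $\Sigma_i\subset K$ by \eqref{eq:Sigma} with $\widetilde A_i$ in place of $A_i$. Then $\Sigma_i\cap G\subset\phi_i(A_i)-\phi_i(A_i)+\psi_i(A_i)$, and Proposition \ref{prop:main}, applied in $K$, gives a contradiction.
\end{proof}

\subsection{The integers}

\begin{proof}[Proof of Theorem \ref{th:Z}(a) and (b)]
Part (b) is Theorem \ref{th:many} with $k=\infty$ and $m=1$.

For (a), take $G=\Z$, and let $\phi_i$ and $\psi_i$ be multiplication by $s_1$ and $s_2$ for every $i$. Define $\Sigma_i\subset K$ as above. We use the gauges on $K$ given by
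\[
N_{\Lambda,n}(x)=M^n\min\{|\omega|_\Lambda:\omega\in K,\ s_1^n\omega=x\}.
\]
Adjoining $\Delta$ replaces $\Lambda$ by $\Lambda\cup\Delta$, and closing replaces $n$ by $n+1$. Multiplication by $s_1$ or $s_2$ increases $|\cdot|_\Lambda$ by a factor of at most $M$. Hence $N_{\Lambda\cup\Delta,n}\ge|\cdot|_\Delta$. If $x=s_1^{n+1}\omega$, then $x=s_1^n(s_1\omega)$ and $s_2x=s_1\cdot s_1^n(s_2\omega)$, which gives the two properties required of closing. So this is a scheme.

Here closing does not change the rank, so admissible sequences have $|\Lambda|\le R(r)$. Apply Proposition \ref{prop:iteration} with $d\ll r^2$. We obtain $i$, $\Lambda$, $n\le r$ and $\exp(-Cr\log^22r)\le t\le1$ such that, with $q=s_2s_1^n$,
\[
s_1A_i-s_1A_i+s_2A_i\supset\{qx:x\in\Z,\ |x|_\Lambda\le tM^{-n}\}.
\]
Write the characters in $\Lambda$ as $x\mapsto e(\alpha_jx)$ with $\alpha_j\in\R$. The set on the right contains the Bohr set with frequencies $1/q$ and $\alpha_j/q$ and radius $tM^{-r-1}$.
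\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $h,n\ge1$ be integers. Let $a_1,\dots,a_n$ run cyclically through an alphabet of $\min(k,n)$ letters. Put
\[
\cT_0=\{\varnothing\},\qquad\cT_l=\cT_{l-1}\cup a_l\cT_{l-1}\quad(1\le l\le n),\qquad G=(\F_2^h)^{\cT_n}.
\]
By Lemma \ref{lem:words}, $G$ has dimension $D=h\sigma_k(n)$. For each letter $a$, the map $w\mapsto aw$ is injective on $\{w\in\cT_n:aw\in\cT_n\}$. Extend it to a permutation $\tau_a$ of $\cT_n$, and define an automorphism $\phi_a$ of $G$ by $(\phi_ax)_{\tau_a(w)}=x_w$. Let $\phi_a'$ be $\phi_a$ followed by setting the coordinate at $\varnothing$ to zero. The image of $\phi'_a$ has index $2^h$. For either map, the equation $\phi(x)-\phi(y)+z=0$ implies
\begin{equation}\label{eq:shift}
z_{aw}=x_w+y_w\qquad\text{whenever }w,aw\in\cT_n .
\end{equation}

Let $V_l$ be the subspace of elements that vanish on $\cT_l$, so that $V_n=\{0\}$. If $x,y,z\in V_{l-1}$ satisfy \eqref{eq:shift} with $a=a_l$, then $z\in V_l$. Hence the cell $A=V_{l-1}\setminus V_l$ has $0\notin\phi(A)-\phi(A)+A$ for both $\phi=\phi_{a_l}$ and $\phi=\phi'_{a_l}$. These $n$ cells and $\{0\}$ partition $V_0$. We treat $G\setminus V_0$ in two ways.

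\smallskip
\noindent\emph{First construction.} Use the automorphisms $\phi_a$, and let $v=\tau_{a_1}^{-1}(\varnothing)$. Split $G\setminus V_0$ into at most $2h$ cells, according to the first $j$ with $(x_\varnothing)_j=1$ and the value of $(x_v)_j$. If $x,y,z$ lie in one such cell, then the $j$th entry of the coordinate at $\varnothing$ of $\phi_{a_1}(x)-\phi_{a_1}(y)+z$ is $1$. So the sumset of each of these cells misses $0$. Taking $n=r-2h-1$ gives $D=h\sigma_k(r-2h-1)$. For $k=1$ and $h=\lfloor r/4\rfloor$ this is $h(r-2h)\ge r^2/16$. For $k\ge2$ and $h=1$ it is at least $\lambda_k^{r-3}$.

\smallskip
\noindent\emph{Second construction.} Suppose that $m\ge2$. Take $h=\lfloor\log_2m\rfloor$ and use the maps $\phi'_a$. Their images lie in $V_0$, so $G\setminus V_0$ can be a single cell. Taking $n=r-2$ gives $D=h\sigma_k(r-2)$. This is $h(r-1)$ for $k=1$, and at least $h\lambda_k^{r-2}$ for $k\ge2$.

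\smallskip
The construction with the larger value of $D$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Z}(c)]
Let $h=\lfloor(r-1)/30M\rfloor$ and $\rho=1/30M$. Choose $\alpha_1,\dots,\alpha_h$ so that $1,\alpha_1,\dots,\alpha_h$ are linearly independent over the rationals. Let one cell be
\[
A_0=\{x\in\Z:\|s_2\alpha_jx\|\le\rho\text{ for all }j\}.
\]
Divide $\T$ into $30M$ arcs of length $\rho$. Classify each remaining integer $x$ by the first $j$ with $\|s_2\alpha_jx\|>\rho$ and by the arc containing $s_1\alpha_jx$. This gives at most $r$ cells in all. If $x,y,z$ lie in one cell other than $A_0$, then $\|\alpha_js_1(x-y)\|\le\rho<\|\alpha_js_2z\|$. So the sumset of that cell misses $0$.

Every $y\in s_1A_0-s_1A_0+s_2A_0$ satisfies $\|s_2\alpha_jy\|\le3M\rho=1/10$ for all $j$. Suppose that this sumset contains $B(\Lambda;\eta)$. Let $Z$ be the closure of the image of $\Z$ in $(S^1)^\Lambda\times\T^h$ under the map $y\mapsto((\gamma(y))_{\gamma\in\Lambda},(s_2\alpha_jy)_{j\le h})$. The kernel of the first projection on $Z$ is a subgroup of $\T^h$ contained in $[-1/10,1/10]^h$, so it is trivial. Thus $Z$ embeds in $(S^1)^\Lambda$. It also maps onto $\T^h$, so $|\Lambda|\ge h$.
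\end{proof}

\section{Open questions}\label{sec:open}

For families of $k\ge2$ pairs with both indexes at most $m$, Theorems \ref{th:many} and \ref{th:lower} determine the order of the optimal rank. For one pair we have not been able to remove the logarithmic gap.

\begin{question}
When $\phi$ and $\psi$ are automorphisms, can the rank in Theorem \ref{th:one} be taken to be $O(r^2)$?
\end{question}

For automorphisms of a compact group, the Bohr set in Theorem \ref{th:one} has measure at least $\exp(-r^{3+o(1)})$. Theorem \ref{th:lower} shows only that one cannot do better than $\exp(-cr^2)$. The difference arises because our iteration shrinks the radius at every step, and it disappears in groups of bounded exponent.

\begin{question}
For automorphisms, does Theorem \ref{th:one} hold with rank $r^{2+o(1)}$ and a radius that is an absolute constant?
\end{question}

\end{document}
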